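\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\proof}{\noindent{\bf Proof}:\ }
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\RR}{\mathbb R}
\newcommand{\br}{\bar r}
\newcommand{\gs}{\sigma}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\title{Shortest Path Games of Two Players with Separate Targets\\ Have Memoryless Nash Equilibria}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two players move a token along a digraph. Each of them has a target and non-negative arc costs of his own, and wants to reach his target as cheaply as possible. The play goes on after one of them has arrived. We prove that every finite game of this kind has a Nash equilibrium (NE) in pure stationary (memoryless) strategies. This settles the two-person case of a question of Main for finite digraphs; with three players the statement is known to fail. Earlier results either assumed a common target or used memory.

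The theorem extends to infinite digraphs with finite out-degrees and, for instance, positive integer costs. It also extends to finite games in which a player has a safety or a parity objective instead. For integer costs, finding the equilibrium is in PPAD.

We use the potential transformation method that Boros, Elbassioni, Gurvich and Vyalyi developed for a common target. Their potentials are values of zero-sum games. We show that with separate targets no equilibrium need contain a zero-sum optimal strategy, and we obtain suitable potentials from a fixed point theorem.
\end{abstract}

\section{Introduction}

\subsection{Shortest Path Games with Separate Targets}

Let $G=(V,E)$ be a digraph, possibly with loops and parallel arcs. The set $E(u)$ of arcs with tail $u$ is assumed to be non-empty for all $u\in V$. We are given an initial vertex $s$ and a partition $V=V_1\cup V_2$; at a vertex of $V_k$ the next arc is selected by player $k$. A {\em play} is an infinite walk that starts at $s$.

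Each player $k\in\{1,2\}$ has {\em local costs} $r_k:E\to[0,\infty)$ and a {\em target} $T_k\subseteq E$. The {\em $k$-part} $p^k$ of a play $p$ is its initial segment that ends with the first arc of $T_k$; if $p$ avoids $T_k$, then $p^k=p$. Player $k$ minimizes
\[
R_k(p)=\begin{cases}
\text{the total $r_k$-length of $p^k$}, & \text{if $p$ contains an arc of $T_k$},\\
+\infty, & \text{otherwise}.
\end{cases}
\]
We call this a two-person {\em shortest path (SP) game with separate targets}. No relation between $T_1$ and $T_2$, or between $r_1$ and $r_2$, is assumed. A target given as a set of vertices is modeled by the arcs entering it. (If that set contains $s$, take $T_k=E$ and $r_k=0$.)

A {\em pure stationary strategy} $\gs_k$, also called memoryless or positional, selects one arc $\gs_k(u)\in E(u)$ for every $u\in V_k$. A walk {\em follows} $\gs_k$ if it uses no other arcs out of $V_k$. A {\em situation} $\gs=(\gs_1,\gs_2)$ determines the unique play $p(\gs)$ that follows both strategies. We say that $\gs_k$ is a {\em best reply} in $\gs$ if
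\[
R_k(p(\gs))\le R_k(q)\quad\text{for every play $q$ that follows $\gs_{3-k}$}.
\]
If both strategies are best replies, $\gs$ is a {\em Nash equilibrium} (NE). Thus ``NE'' always means an equilibrium in pure stationary strategies, but a deviating player may use any amount of memory.

Our main result is this.

\begin{theorem}\label{t-main}
Every two-person SP game with separate targets on a finite digraph has a NE.
\end{theorem}

The same proof applies to infinite digraphs under the following condition, which holds, for example, if all local costs are positive integers.
\begin{itemize}
\item[(P)] For $k=1,2$, every infinite walk that avoids $T_k$ has infinite $r_k$-length.
\end{itemize}

\begin{theorem}\label{t-inf}
Every two-person SP game with separate targets that has finite out-degrees and satisfies (P) has a NE.
\end{theorem}

A NE can be verified by two shortest path computations. For the search problem we obtain the following bound.

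\begin{theorem}\label{t-ppad}
Finding a NE of a finite two-person SP game with separate targets, with integer local costs written in binary, is in PPAD.
\end{theorem}

Games of this type, with any number $n$ of players, are studied in verification under the name of quantitative reachability games. Brihaye, Bruy\`ere and De Pril \cite{BBD} proved that they have equilibria in finite-memory strategies; see also \cite{BDS}. Main \cite{Main} bounded the memory independently of the digraph, by $n^2+2n$ states, which is eight states for $n=2$. He left open whether a memoryless equilibrium always exists.

For $n\ge3$ the answer for SP games is negative, by an example of Gurvich and Oudalov \cite{GO} with a common target. For $n=2$, positive costs and a common target, Boros, Elbassioni, Gurvich and Vyalyi \cite{BEGV} proved that a NE exists and can be found in polynomial time. Theorem~\ref{t-main} decides the remaining case, that of two players with arbitrary targets, on all finite digraphs. Related work includes \cite{Keh}, where the play stops at the first target of any player, and \cite{AMS}, which deals with qualitative objectives.

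Two questions remain open. We do not know whether a NE can be found in polynomial time when the targets differ. Also, the model of \cite{Main} allows infinite digraphs that have infinite out-degrees or violate (P), and our proof does not cover these.

\subsection{Games with a Win-Lose Objective}

The question in \cite{Main} also concerns reachability, safety, B\"uchi and co-B\"uchi objectives. Reachability is the special case $r_k=0$ of the SP cost. A {\em safety} objective is given by a set of forbidden arcs, and a play wins if it avoids them. A {\em parity} objective is given by priorities $\pi:E\to\{0,\dots,d\}$, and a play wins if the largest priority that occurs infinitely often is even; this includes the B\"uchi and co-B\"uchi objectives. For such objectives we put $R_k=0$ on winning plays and $R_k=1$ on the others.

\begin{theorem}\label{t-mixed}
Let $G$ be finite, and let each of the two players have an SP cost, a safety objective, or a parity objective, not necessarily of the same type. Then the game has a NE.
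\end{theorem}

When both objectives are win-lose, this is an easy consequence of positional determinacy. The new case is that of an SP cost against a win-lose objective. So for two players and finite digraphs, Main's question has a positive answer in all five of his classes and in all their combinations.

\subsection{Simplifying Assumptions}\label{ss-wlog}

We make two assumptions, neither of which restricts generality.
\begin{itemize}
\item[(i)] All vertices are reachable from $s$. With finite out-degrees, $V$ is then at most countable.
\item[(ii)] In Theorems~\ref{t-main} and~\ref{t-mixed}, condition (P) holds for the players who have SP costs. To see this, add $\varepsilon>0$ to all local costs. There are finitely many situations, so if all perturbed games have a NE, then one situation is a NE for a sequence $\varepsilon\to0$. For each fixed play the perturbed cost tends to the original one, and infinite costs stay infinite. Hence the inequalities that define a NE survive in the limit.
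\end{itemize}
In particular, Theorem~\ref{t-main} follows from Theorem~\ref{t-inf}.

\begin{remark}\rm
Theorem~\ref{t-main} remains true with negative local costs, provided that no cycle avoiding $T_k$ has negative $r_k$-length. By Gallai's theorem \cite{Gal}, there is $\psi:V\to\RR$ such that $r_k(e)+\psi(v)-\psi(u)\ge0$ for all arcs $e=(u,v)\notin T_k$. Use these numbers as new costs, and give each $e=(u,v)\in T_k$ the cost $r_k(e)-\psi(u)+C$ with $C$ large. Every finite value of $R_k$ changes by the same constant $C-\psi(s)$.
\end{remark}

\subsection{Limits of Theorem~\ref{t-main} and of Zero-Sum Strategies}\label{ss-ex}

As noted above, Theorem~\ref{t-main} fails for three players. The equilibrium also has to depend on $s$, even for a common target \cite{BEGM}. If the SP cost is replaced by the mean cost, then a two-person game may have no NE \cite{Gur}.

In the terminal equilibria of \cite{BEGV}, one player uses a {\em min-max strategy}, that is, one that minimizes his own cost in the worst case. With separate targets this cannot always be arranged. Let $V_1=\{a,b,v,t\}$ and $V_2=\{s,u\}$. The only arc out of $t$ is a loop. The other arcs are listed below; a star in row $k$ marks the arcs of $T_k$.
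\[
\begin{array}{c|cccccccccc}
 & sa & sb & au & av & bu & bv & uv & ut & vu & vt\\ \hline
r_1 & 0&0&0&1&1^*&0&0^*&4^*&0&2^*\\
r_2 & 0&0&0&2^*&1&0&0&2^*&4^*&0^*
\end{array}
\]
The min-max cost of player 1 is $3$, and it requires the arcs $av$ and $vt$. No NE contains both of them. Indeed, against these arcs player 2 pays $2$ through $a$ and can pay less through $b$.
\begin{itemize}
\item If player 1 selects $bv$, then he pays $2$ and improves by $bu$.
\item If he selects $bu$, then player 2 replies with $uv$. Player 1 pays $1$ and improves by the walk $s,b,v,u,v$.
\end{itemize}
The min-max cost of player 2 is $2$, and it requires $sa$ and $ut$. Every best reply to this strategy contains $av$ and $vt$. Hence neither player uses a min-max strategy in any NE. An equilibrium does exist, with the play $s,a,u,v,t,t,\dots$ of cost $0$ for both.

The second case above shows the difficulty. After player 1 has arrived, player 2 is still traveling. The moves he needs for this may open a cheaper route for player 1.

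\subsection{Potential Transformations}

A {\em potential} of player $k$ is a function $\phi_k:V\to[0,+\infty]$. For an arc $e=(u,v)$ put
\begin{equation}\label{e-ell}
\ell_k(e)=\begin{cases}
r_k(e), & \text{if } e\in T_k,\\
r_k(e)+\phi_k(v), & \text{if } e\notin T_k.
\end{cases}
\end{equation}
We call $e$ {\em $k$-nonpositive} if $\ell_k(e)\le\phi_k(u)$, and {\em $k$-nonnegative} if $\ell_k(e)\ge\phi_k(u)$. When both numbers are finite, the {\em transformed cost} of $e$ is $\br_k(e)=\ell_k(e)-\phi_k(u)$. Let $w$ be a finite walk from $s$ that meets $T_k$ exactly in its last arc, and let $\phi_k$ be finite at the tails of its arcs. Then
\begin{equation}\label{e-tel}
r_k(w)=\phi_k(s)+\sum_{e\in w}\br_k(e).
\end{equation}

We call a pair $(\phi_1,\phi_2)$ {\em balanced} if for $\{i,j\}=\{1,2\}$ and every $u\in V_i$ there are arcs $e^-(u),e^+(u)\in E(u)$, possibly equal, such that
\begin{itemize}
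\item[(B1)] $\phi_i(u)=\min_{e\in E(u)}\ell_i(e)=\ell_i(e^-(u))=\ell_i(e^+(u))$;
\item[(B2)] $\ell_j(e^-(u))\le\phi_j(u)\le\ell_j(e^+(u))$.
\end{itemize}
So the owner of $u$ has two optimal arcs: $e^-(u)$ favors the opponent, and $e^+(u)$ punishes him.

The idea of certifying a stationary equilibrium by the signs of transformed costs is taken from \cite{BEGV}, and so is the comparison of two paths in Lemma~\ref{l-reply} below. In \cite{BEGV} the punishing arcs lie off the equilibrium path and need not be optimal for their owner. Here they must be optimal, because they are also used on the path, after the opponent has arrived. Min-max distances do not provide such arcs. We therefore obtain the potentials from a fixed point argument, similar to the one used by Fink \cite{Fink} and Takahashi \cite{Tak} for mixed equilibria of discounted stochastic games.

\medskip

Section~\ref{s-main} proves Theorems~\ref{t-main} and~\ref{t-inf}. Sections~\ref{s-mixed} and~\ref{s-ppad} prove Theorems~\ref{t-mixed} and~\ref{t-ppad}.

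\section{Proof of Theorems~\ref{t-main} and~\ref{t-inf}}\label{s-main}

Throughout this section, all out-degrees are finite, $V$ is at most countable, and (P) holds. The first two lemmas concern a single player $k$ and use (P) only for him.

\begin{lemma}\label{l-desc}
Let $\phi_k(s)<\infty$, and let $p$ be a play such that all arcs of $p^k$ are $k$-nonpositive. Then $p^k$ is finite, the tails of its arcs are pairwise distinct, and $\phi_k$ is finite at these tails.
\end{lemma}

\proof
Let $e_0,e_1,\dots$ be the arcs of $p^k$, and let $u_m$ be the tail of $e_m$. Whenever $e_m\notin T_k$, we have
\[
r_k(e_m)+\phi_k(u_{m+1})\le\phi_k(u_m).
\]
It follows that $r_k(e_0)+\dots+r_k(e_{m-1})+\phi_k(u_m)\le\phi_k(s)$ for every tail $u_m$. So all $\phi_k(u_m)$ are finite, and $p^k$ is finite by (P). If $u_l=u_m$ with $l<m$, then the closed walk $e_l,\dots,e_{m-1}$ avoids $T_k$ and has $r_k$-length $0$. Repeating it forever contradicts (P).
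\qed

\begin{lemma}\label{l-reply}
Let $\gs$ be a situation with play $p$. Let $A$ be the set of arcs of $p^k$ if $\phi_k(s)<\infty$, and let $A=\emptyset$ otherwise. Assume that
\begin{itemize}
\item[(L1)] every arc of $A$ is $k$-nonpositive;
\item[(L2)] every arc outside $A$ that leaves a vertex of $V_k$, or is selected by $\gs_{3-k}$, is $k$-nonnegative.
\end{itemize}
Then $\gs_k$ is a best reply in $\gs$.
\end{lemma}

\proof
Consider a play $q$ that follows $\gs_{3-k}$ and has $R_k(q)<\infty$; plays of infinite cost need no attention. Remove closed subwalks from $q^k$ until the tails of its arcs are pairwise distinct. The resulting walk $w$ starts at $s$, follows $\gs_{3-k}$, meets $T_k$ exactly in its last arc, and satisfies $r_k(w)\le R_k(q)$. By (L2), the arcs of $w$ outside $A$ are $k$-nonnegative.

We check that $\phi_k$ is finite at the tail $u$ of each arc $e$ of $w$, going backwards from the last arc. If $e\in A$, this follows from (L1) and Lemma~\ref{l-desc}. If $e\notin A$, then $\phi_k(u)\le\ell_k(e)$. Here $\ell_k(e)$ is finite, because either $e\in T_k$ or the head of $e$ has already been checked.

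In particular $\phi_k(s)<\infty$, so $A$ is the arc set of $p^k$. By Lemma~\ref{l-desc}, $p^k$ ends with an arc of $T_k$ and repeats no arc. Neither does $w$ repeat an arc. Applying \eqref{e-tel} to both walks, we get
\[
r_k(w)-\phi_k(s)=\sum_{e\in w}\br_k(e)\ \ge\sum_{e\in w\cap A}\br_k(e)\ \ge\ \sum_{e\in A}\br_k(e)=R_k(p)-\phi_k(s).
\]
The first inequality holds by (L2), and the second by (L1). Thus $R_k(q)\ge R_k(p)$.
\qed

The next step is to satisfy (L1) and (L2) for both players at once.

\begin{lemma}\label{l-ne}
If there is a balanced pair of potentials, then the game has a NE.
\end{lemma}

\proof
We first build a play $p_*$ by a rule that uses memory. Call player $k$ {\em active} at a given moment if $\phi_k(s)<\infty$ and no arc of $T_k$ has been traversed so far. The rule is:
\begin{quote}
at a vertex $u\in V_i$, take $e^-(u)$ if player $3-i$ is active, and take $e^+(u)$ otherwise.
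\end{quote}
Let $A_k$ be the arc set of $p_*^k$ if $\phi_k(s)<\infty$, and let $A_k=\emptyset$ otherwise. Player $k$ is active whenever an arc of this initial segment is chosen. Hence every arc of $A_k$ is $k$-nonpositive: by (B1) if its tail is in $V_k$, and by (B2) if its tail is in $V_{3-k}$. By Lemma~\ref{l-desc}, $A_k$ is a finite initial segment of $p_*$ whose arcs have pairwise distinct tails.

Of two initial segments, one contains the other. So at most one arc of $A_1\cup A_2$ leaves any vertex, and we may define a situation by
\[
\gs(u)=\begin{cases}
e, & \text{if } e\in E(u)\cap(A_1\cup A_2),\\
e^+(u), & \text{if there is no such arc}.
\end{cases}
\]
The play $p(\gs)$ begins with the segment $A_1\cup A_2$. Therefore $A_k$ is the set $A$ of Lemma~\ref{l-reply} for player $k$, and (L1) holds.

It remains to verify (L2). All arcs leaving $V_k$ are $k$-nonnegative by (B1). Let $u\in V_{3-k}$ and $\gs(u)\notin A_k$. Then either no arc of $A_1\cup A_2$ leaves $u$, or $\gs(u)$ was chosen in $p_*$ at a moment when player $k$ was not active. In both cases $\gs(u)=e^+(u)$, and this arc is $k$-nonnegative by (B2). By Lemma~\ref{l-reply}, both strategies are best replies.
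\qed

We prove the existence of balanced pairs in a more general setting, which will be needed in Section~\ref{s-mixed}. For $k=1,2$, let $J_k$ be a non-degenerate closed interval in $[-\infty,+\infty]$, and let a continuous map $f_k^e:J_k\to J_k$ be given for every arc $e$. For $\phi_k:V\to J_k$ and $e=(u,v)$, put $\ell_k(e)=f_k^e(\phi_k(v))$. Conditions (B1) and (B2) keep their meaning. Formula \eqref{e-ell} is the case $J_k=[0,+\infty]$, with $f_k^e(x)=r_k(e)$ on $T_k$ and $f_k^e(x)=r_k(e)+x$ elsewhere.

\begin{lemma}\label{l-fix}
For any such maps there is a balanced pair $\phi_k:V\to J_k$, $k=1,2$.
\end{lemma}

\proof
We use the Kakutani--Fan--Glicksberg theorem \cite{Fan,Gli}: if $X$ is a non-empty compact convex subset of a Hausdorff locally convex space, and $F$ is a correspondence from $X$ to $X$ with a closed graph and non-empty convex values, then $\phi\in F(\phi)$ for some $\phi\in X$.

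Conditions (B1) and (B2) are invariant under increasing homeomorphisms of $J_1$ and $J_2$, so we may assume $J_1=J_2=[0,1]$. Let $X=[0,1]^{V\times\{1,2\}}$ with the product topology. It is compact, convex and metrizable.

For $\phi\in X$, $\{i,j\}=\{1,2\}$ and $u\in V_i$, let $E_\phi(u)$ be the set of arcs that minimize $\ell_i$ over $E(u)$, where $\ell_1,\ell_2$ are computed from $\phi$. Define $F(\phi)$ as the set of all $\psi\in X$ such that, for all such $i,j,u$,
\begin{equation}\label{e-F}
\psi_i(u)=\min_{e\in E(u)}\ell_i(e),\qquad
\min_{e\in E_\phi(u)}\ell_j(e)\le\psi_j(u)\le\max_{e\in E_\phi(u)}\ell_j(e).
\end{equation}
This set is a product of non-empty closed intervals.

To see that the graph of $F$ is closed, let $\phi^m\to\phi$ and $\psi^m\to\psi$ with $\psi^m\in F(\phi^m)$. Fix $u\in V_i$. Since $E(u)$ is finite, we may pass to a subsequence along which the minimum and the maximum in the second part of \eqref{e-F} are attained at fixed arcs $e^-,e^+\in E_{\phi^m}(u)$. The numbers $\ell_1(e),\ell_2(e)$ depend continuously on $\phi$. In the limit, therefore, $\psi_i(u)=\min_{e\in E(u)}\ell_i(e)$, both $e^-$ and $e^+$ belong to $E_\phi(u)$, and $\ell_j(e^-)\le\psi_j(u)\le\ell_j(e^+)$. As $u$ was arbitrary, $\psi\in F(\phi)$.

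Hence $F$ has a fixed point. For $\psi=\phi$, the conditions \eqref{e-F} are exactly (B1) and (B2).
\qed

Lemmas~\ref{l-ne} and~\ref{l-fix} prove Theorem~\ref{t-inf}. Theorem~\ref{t-main} follows by assumption (ii) of Section~\ref{ss-wlog}.

\begin{remark}\rm
If $\phi_j(u)$ and the values $\ell_j(e^\pm(u))$ are finite, then the owner of $u$ can randomize between $e^-(u)$ and $e^+(u)$ so that the expectation of $\ell_j$ equals $\phi_j(u)$. Lemma~\ref{l-ne} can thus be read as a way of removing the randomization from a mixed stationary equilibrium. It depends on each player having only one opponent: with more players, no single optimal arc need favor all the others.
\end{remark}

\section{Proof of Theorem~\ref{t-mixed}}\label{s-mixed}

Suppose that player $k$ has a safety or a parity objective. We describe it by affine maps $f_k^e$ of $J_k=[-1,1]$ into itself, with slopes in $[0,1)$. For a play $p=e_0e_1\dots$, the limit
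\[
D_k(p)=\lim_{m\to\infty}f_k^{e_0}\circ\dots\circ f_k^{e_m}(x_m)
\]
then exists and does not depend on the choice of $x_m\in J_k$. The parity case of the next lemma is the standard reduction to discounted games \cite{Jur,ZP}.

\begin{lemma}\label{l-disc}
The maps can be chosen so that, for every situation $\gs$, the play $p(\gs)$ is winning for player $k$ if and only if $D_k(p(\gs))\le0$. Moreover, if some play that follows $\gs_{3-k}$ is winning for player $k$, then so is the play of some situation containing $\gs_{3-k}$.
\end{lemma}

\proof
For safety, let $f_k^e(x)=1$ on forbidden arcs and $f_k^e(x)=x/2$ on the others. Then $D_k=0$ on winning plays and $D_k>0$ on losing ones. For the second claim, stop a winning play when it first revisits a vertex, and repeat the resulting cycle.

For parity, put $N=|V|+1$ and $c(e)=-(-N)^{\pi(e)}/N^d$. The sum of $c$ over a simple cycle is negative if the largest priority on the cycle is even, and positive otherwise. Let $f_k^e(x)=(1-\lambda)c(e)+\lambda x$. The play of a situation eventually repeats a simple cycle, and as $\lambda\to1$ its value $D_k$ tends to the mean of $c$ on this cycle. There are finitely many situations, so one $\lambda<1$ works for all of them.

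For the second claim, note that the arcs which occur infinitely often in a winning play form a strongly connected subgraph. Take a simple cycle in this subgraph through an arc of the largest priority. Among the paths from $s$ to this cycle that use only arcs of the play, take one with the fewest arcs. The path and the cycle together define the required stationary strategy.
\qed

If both players have SP costs, Theorem~\ref{t-main} applies. Otherwise, take a balanced pair from Lemma~\ref{l-fix}, using the maps of Lemma~\ref{l-disc} for a win-lose player and \eqref{e-ell} for an SP player. The strategy of each player is determined by the type of his opponent.
\begin{itemize}
\item[(a)] If player $k$ is win-lose, then $\gs_{3-k}$ selects $e^-(u)$ at all $u\in V_{3-k}$ when $\phi_k(s)\le0$, and $e^+(u)$ at all $u\in V_{3-k}$ when $\phi_k(s)>0$.
\item[(b)] If player $k$ has an SP cost, then his opponent is win-lose, so $\gs_k$ is already defined by (a). Let $p_*$ be the play that follows $\gs_k$ and uses $e^-(u)$ at all $u\in V_{3-k}$. Let $A$ be the arc set of $p_*^k$ if $\phi_k(s)<\infty$, and let $A=\emptyset$ otherwise. For $u\in V_{3-k}$, put $\gs_{3-k}(u)=e^-(u)$ if this arc is in $A$, and $\gs_{3-k}(u)=e^+(u)$ otherwise.
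\end{itemize}
In every case, each selected arc is of the form $e^-(u)$ or $e^+(u)$.

In case (b), the play $p(\gs)$ begins with $A$. Conditions (L1) and (L2) follow from (B1) and (B2), so $\gs_k$ is a best reply by Lemma~\ref{l-reply}.

In case (a), suppose first that $\phi_k(s)\le0$. By (B1) and (B2), each arc $e=(u,v)$ of $p(\gs)$ satisfies $f_k^e(\phi_k(v))\le\phi_k(u)$. The maps are non-decreasing, so composing these inequalities gives $D_k(p(\gs))\le\phi_k(s)\le0$. Thus player $k$ wins and cannot improve.

Suppose now that $\phi_k(s)>0$. Each arc $e=(u,v)$ of any play $q$ that follows $\gs_{3-k}$ satisfies $f_k^e(\phi_k(v))\ge\phi_k(u)$, whence $D_k(q)\ge\phi_k(s)>0$. By Lemma~\ref{l-disc}, no such play is winning, and again player $k$ cannot improve. So $\gs$ is a NE, and Theorem~\ref{t-mixed} is proved.

\section{Proof of Theorem~\ref{t-ppad}}\label{s-ppad}

We rely on the equality Linear-FIXP $=$ PPAD of Etessami and Yannakakis \cite{EY}. It implies that finding an exact fixed point is in PPAD for continuous maps of a box into itself that are given by circuits with the operations $+$, $-$, $\min$, $\max$ and multiplication by rational constants. We replace the correspondence \eqref{e-F} by a map of this kind.

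Let $n=|V|$. First replace $r_k$ by $(n+1)r_k+1$. A profitable deviation can be shortened so that its $k$-part has at most $n$ arcs, and it then stays profitable for the new costs. Hence a NE for the new costs is a NE for the old ones, and we may assume that all local costs are positive integers. Put
\[
S=\max_{k}\sum_{e\in E}r_k(e),\qquad M=S+1,\qquad K=2nM,\qquad \delta=\frac MK=\frac1{2n}.
\]
For $\phi\in[0,M]^{V\times\{1,2\}}$, let $m_k(e)=\min\{M,\ell_k(e)\}$, with $\ell_k$ as in \eqref{e-ell}. For $\{i,j\}=\{1,2\}$ and $u\in V_i$, define
\[
H_i(u)=\min_{e\in E(u)}m_i(e),\qquad
H_j(u)=\min_{e\in E(u)}\Big(m_j(e)+K\big(m_i(e)-H_i(u)\big)\Big).
\]
Both numbers lie in $[0,M]$, and the map $\phi\mapsto H$ has a circuit of polynomial size. It suffices to turn any of its fixed points $\phi$ into a NE in polynomial time.

Let $e^+(u)$ attain the first minimum and $e^-(u)$ the second one. Then
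\begin{equation}\label{e-approx}
m_j(e^-(u))\le\phi_j(u)\le m_j(e^+(u)),\qquad
m_i(e^\pm(u))\le\phi_i(u)+\delta.
\end{equation}
For $e^-(u)$ the last inequality holds because $K(m_i(e^-(u))-\phi_i(u))\le\phi_j(u)\le M$.

Construct $p_*$, $A_1$, $A_2$ and $\gs$ as in Lemma~\ref{l-ne}, with the condition $\phi_k(s)<\infty$ replaced by $\phi_k(s)\le S$. Suppose that an arc $e=(u,v)$ is chosen while player $k$ is active, and that $\phi_k(u)\le S$. By \eqref{e-approx}, $m_k(e)\le\phi_k(u)+\delta<M$. So $m_k(e)=\ell_k(e)$ and $\br_k(e)\le\delta$. If $e\notin T_k$, then also
\[
\phi_k(v)\le\phi_k(u)+\delta-1<\phi_k(u).
\]
By induction, the potential $\phi_k$ strictly decreases along the tails of $A_k$. Hence these tails are distinct, $|A_k|\le n$, and $\gs$ is well defined and computable in polynomial time. All arcs of $A_k$ satisfy $\br_k\le\delta$. Condition (L2) holds with $A=A_k$ as before, since $\ell_k\ge m_k$.

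Let $w$ be a walk from $s$ that follows $\gs_{3-k}$, has distinct tails, and meets $T_k$ exactly in its last arc. If $\phi_k(s)>S$, then $A_k=\emptyset$, and \eqref{e-tel} gives $r_k(w)\ge\phi_k(s)>S$. This is impossible, so player $k$ cannot reach $T_k$ by any deviation. If $\phi_k(s)\le S$, then
\[
r_k(w)\ \ge\ \phi_k(s)+\sum_{e\in w\cap A_k}\br_k(e)
\ =\ R_k(p(\gs))-\sum_{e\in A_k\setminus w}\br_k(e)
\ \ge\ R_k(p(\gs))-\frac12.
\]
The costs are integers, so $r_k(w)\ge R_k(p(\gs))$. Thus $\gs$ is a NE, which proves Theorem~\ref{t-ppad}.

\end{document}
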